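# The critical limit to quantum fluctuations in the dissipative Hénon–Heiles system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far chaos can amplify quantum noise in the presence of a heat bath. Quantum noise is measured by the coherent part of the variance, which is one quarter of the quantum Fisher information. For a nonlinear Lindblad equation with diffusion constant $\hbar^2\ll D\ll1$, we bound this quantity for every initial state and at arbitrarily late times in terms of the curvature of the potential along classical trajectories. Minimum uncertainty packets attain the bound. For weak damping its time average is $\hbar^2\Lambda/4D$, where $\Lambda$ is the sum of the positive Lyapunov exponents. The theory includes the range $D\ll\hbar^{4/3}$, where the quantum state need not follow any classical Fokker–Planck equation. For the Hénon–Heiles system at the escape energy the critical limit is $\hbar/[\gamma(2\bar n+1)]$.

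**Keywords:** Dissipative quantum system, coherence length, quantum Fisher information, Lyapunov exponents, Hénon–Heiles Hamiltonian.

## I. INTRODUCTION

Classical instability stretches a wave packet exponentially, while a heat bath destroys the coherence between its distant parts. Bag and Ray$^{(1)}$ studied this competition for the Hénon–Heiles system$^{(2)}$. They expanded the Wigner equation in $\hbar^{1/2}$, truncated a cumulant expansion for the fluctuating curvature of the potential, and froze the resulting diffusion coefficients. They concluded that quantum noise grows up to a critical limit fixed by chaos and dissipation. Zurek and Paz$^{(3)}$ estimated a limiting coherence length $\hbar(\lambda/2D)^{1/2}$ from an unstable oscillator with exponent $\lambda$. Pattanayak$^{(4)}$ obtained a related saturation law from a mean-field closure. None of these derivations controls its errors in a nonlinear potential.

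The closest rigorous work is that of Hernández, Ranard and Riedel$^{(5)}$. Starting from suitable Gaussian mixtures, they approximate the state by a mixture of packets of width $O(\hbar/\sqrt D)$. For $D\lesssim\hbar$ the trace-norm error is $O(t\hbar^2D^{-3/2})$, and the widths are governed by a global bound on the Hessian. Galkowski and Zworski, Li, and Smith$^{(6)}$ proved related correspondence theorems. Such approximations need $D\gg\hbar^{4/3}$, and below this threshold, up to a logarithm, the correspondence can fail$^{(7)}$. Ref. 7 states as an expectation that $\hbar/\sqrt D$ is the largest scale of persistent superpositions.

We prove this expectation, with the sharp constant, throughout the range $\hbar^2\ll D\ll1$. We do not approximate the state. We estimate directly the quantum Fisher information$^{(8)}$, which is four times the smallest mean variance among decompositions of the state into pure states$^{(9)}$. It is an established measure of coherence length$^{(10)}$. Bounds on it are known for linear noise channels$^{(11)}$. The difficulty here is that a nonlinear force acts at the same time as the noise.

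Three ingredients are borrowed. A bath can be read as a continuous position measurement that localizes the system$^{(12)}$. The variance identity in Lemma 2 is an operator form of the Bakry–Émery method$^{(13)}$. The connection between Riccati equations and Lyapunov exponents is familiar from Kalman filtering$^{(14)}$.

Sec. II develops the theory for $N$ degrees of freedom. Sec. III applies it to the Hénon–Heiles system, and Sec. IV compares it with an exact solution. Sec. V discusses the assumptions. The localization estimate is proved in the Appendix.

## II. QUANTUM NOISE IN AN OPEN CHAOTIC SYSTEM; GENERAL THEORY

### A. Quantum dynamics

Let $z=(q,p)$ and

$$H=\tfrac12|p|^2+V(q),\qquad V(q)=\tfrac12q\cdot Kq+U(q).\tag{1}$$

Here $K$ is a real symmetric matrix, and $U$ is smooth and bounded together with all its derivatives. It need not be small. Write

$$\nabla_qX=\tfrac i\hbar[p,X],\qquad \nabla_pX=-\tfrac i\hbar[q,X],\qquad X\circ Y=\tfrac12(XY+YX).$$

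The master equation is $d\langle X\rangle/dt=\langle\mathcal LX\rangle$, with

$$\mathcal LX=\tfrac i\hbar[H,X]-\gamma_1\,q\circ\nabla_qX-\gamma_2\,p\circ\nabla_pX+D(\theta\nabla_q^2+\nabla_p^2)X.\tag{2}$$

We assume $0\le\theta,\gamma_1,\gamma_2\le1$ and the positivity condition$^{(15)}$

$$\hbar(\gamma_1+\gamma_2)\le4\sqrt\theta\,D.\tag{3}$$

Then (2) has Lindblad form. Its Hamiltonian is $H+\frac12(\gamma_2-\gamma_1)\,q\circ p$, and its jump operators are $L_j=\alpha q_j+i\beta p_j$ and $L_j'=\beta'p_j$, where

$$\alpha=\frac{\sqrt{2D}}\hbar,\qquad\beta=\frac{\gamma_1+\gamma_2}{2\sqrt{2D}},\qquad\beta'^2=\frac{2\theta D}{\hbar^2}-\beta^2 .$$

Three standard models are included:

- The quantum optical master equation, Eq. (3) of Ref. 1, has $\gamma_1=\gamma_2=\gamma/2$, $\theta=1$ and $D=\hbar\gamma(2\bar n+1)/4$.
- The Caldeira–Leggett equation, Eq. (4) of Ref. 1, has $\gamma_1=0$ and $\gamma_2=2\gamma$. It is completed by the least position diffusion that (3) allows.
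- Pure position decoherence has $\gamma_1=\gamma_2=\theta=0$.

Call an operator *regular* if its kernel is a Schwartz function. For $U=0$ the evolution acts on Weyl symbols by a linear change of variables and a Gaussian convolution. The commutator with $U$ is bounded on the trace class and on every weighted Sobolev space of kernels. The Dyson series therefore defines the evolution and shows that it preserves regularity in both pictures. This justifies the differentiations below.

Put $\Theta=\mathrm{diag}(\theta I,I)$. For Hermitian $X$ the Lindblad form gives

$$\mathcal L(X^2)=2X\circ\mathcal LX+\Gamma(X),\qquad\Gamma(X)=\sum_L[X,L]^\dagger[X,L],$$

where the sum runs over all jump operators. Since $\langle B^\dagger B\rangle\ge|\langle B\rangle|^2$, every state satisfies

$$\langle\Gamma(X)\rangle\ge2D\,g\cdot\Theta g,\qquad g=\langle\nabla X\rangle.\tag{4}$$

Let $\Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$, so that $i[v\cdot z,X]=\hbar\,\Omega v\cdot\nabla X$. Define the *quantum noise matrix* $Q(\rho)$ by

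$$v\cdot Qv=\sup_X\big\{\langle i[v\cdot z,X]\rangle-\langle X^2\rangle\big\}=\frac{\hbar^2}4\sup_{\langle X^2\rangle\le1}\big(\Omega v\cdot\langle\nabla X\rangle\big)^2,\tag{5}$$

with $X$ regular and Hermitian. This is the variational form of one quarter of the quantum Fisher information of $v\cdot z$. For a pure state $Q$ is the covariance matrix. For a mixed state it discards the spread that is only statistical.

As a supremum of continuous linear functionals of $\rho$, the quantity (5) is convex and lower semicontinuous in trace norm. If $\rho$ is regular, any Hermitian $X$ acting continuously on Schwartz space may be used in (5). To see this, truncate $X$ in the Hermite basis.

### B. Semiclassical theory

Our parameters are

$$\ell=\hbar/\sqrt D,\qquad\varepsilon=D+\ell .$$

Thus $\varepsilon\to0$ means $\hbar^2\ll D\ll1$. Constants $c,C$ depend only on $N$, $V$ and a compact subinterval of $(0,\infty)$ containing the duration considered. They do not depend on the state, the trajectory, $\hbar$ or the bath. We take $\varepsilon$ below a constant of the same kind.

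Let $\Phi_t$ be the flow of $b(z)=(p-\gamma_1q,\,-\nabla V-\gamma_2p)$. Along a trajectory $z(t)$, let $M(t,s)$ be the propagator of

$$A=\begin{pmatrix}-\gamma_1&I\\-V''(q(t))&-\gamma_2\end{pmatrix}.$$

The linearized covariance obeys $\dot\Sigma=A\Sigma+\Sigma A^{\mathsf T}+2D\Theta$. Its solution is

$$\Sigma(t)=M(t,0)\Sigma_0M(t,0)^{\mathsf T}+2D\,G_t(z(t)),\qquad G_T(z)=\int_0^TM(T,s)\,\Theta\,M(T,s)^{\mathsf T}ds,\tag{6}$$

where $G_T(z)$ is evaluated on the trajectory ending at $z(T)=z$. The matrix $G_T(z)$ increases with $T$, is Lipschitz in $z$ and $T$, and satisfies

$$c\le G_T(z)\le C.\tag{7}$$

For the lower bound, note that $\zeta(s)=M(T,s)^{\mathsf T}\zeta$ solves $\dot\zeta_q=\gamma_1\zeta_q+V''\zeta_p$ and $\dot\zeta_p=-\zeta_q+\gamma_2\zeta_p$. Testing the second equation against a fixed bump function bounds a weighted mean of $\zeta_q$ by $C\|\zeta_p\|_{L^2}$. The first equation then bounds $\sup|\zeta_q|$, and the second bounds $\sup|\zeta_p|$. Finally, $\|\zeta_p\|^2_{L^2}\le\zeta\cdot G_T\zeta$.

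Let $\mu_t$ be the Husimi probability measure of $\rho_t$, and let $\mathrm{Op}$ denote Weyl quantization. We use the Moyal expansion with remainder and the Calderón–Vaillancourt theorem in the following forms$^{(16)}$. A symbol $f$ that is bounded with all its derivatives gives a bounded operator, and $\langle\mathrm{Op}f\rangle_t=\int f\,d\mu_t+O(\hbar)$. If all derivatives of a symbol $x$ of order at least one are bounded, then in operator norm

$$\mathcal L\,\mathrm{Op}(x)=\mathrm{Op}(b\cdot\nabla x)+O(D+\hbar^2)=\mathrm{Op}(b\cdot\nabla x)+O(D).\tag{8}$$

We also need a simple propagation estimate. Applying $\partial_s+\mathcal L$ to $|z-z(s)|^2$ and using Gronwall's inequality gives

$$\langle|z-z(s)|^2\rangle_s\le C(\delta^2+D),\qquad\delta^2=\langle|z-z(0)|^2\rangle_0.\tag{9}$$

The first step is to show that the bath breaks any state into localized pieces.

**Lemma 1.** *Let $\rho_0$ be regular and $0<\tau\le1$. Put $\omega(\tau)=\ell\tau^{-3/2}+(D/\tau)^{1/2}+\tau$. Then $\rho_\tau=\mathbb E\rho^y$ is a mixture of regular states, labelled by a random point $y=(y_q,y_p)$, such that for each $j$*

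$$\mathbb E\langle(q_j-y_{q,j})^4\rangle_y\le C\tau^4\omega^4,\qquad\mathbb E\langle(p_j-y_{p,j})^4\rangle_y\le C\omega^4 .$$

The proof is in the Appendix.

The second step bounds the noise of one localized piece. Call a matrix $\Sigma_0\ge0$ *admissible* for $\rho_0$ if

$$\langle\nabla X\rangle_0\cdot\Sigma_0\langle\nabla X\rangle_0\le\langle X^2\rangle_0\quad\text{for all regular Hermitian }X .$$

The zero matrix is always admissible. So is the covariance of a pure Gaussian state. This follows from the uncertainty relation for $X$ and linear observables, because then $\Omega\Sigma_0\Omega^{\mathsf T}=\frac{\hbar^2}4\Sigma_0^{-1}$.

**Lemma 2.** *Let $\rho_0$ be regular, $\Sigma_0$ admissible, and $\delta$ as in (9). With $\eta=\varepsilon^{1/6}+\delta\varepsilon^{-1/6}$,*

$$Q(\rho_t)\le\frac{\hbar^2}4\,\Omega^{\mathsf T}\Sigma(t)^{-1}\Omega+C\ell^2(\eta+\eta^2).$$

*Proof.* Take $X$ with $\langle X^2\rangle_t\le1$. Put

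$$X_s=e^{(t-s)\mathcal L}X,\qquad g(s)=\langle\nabla X_s\rangle_s,\qquad\nu(s)=\langle X_s^2\rangle_s .$$

Then $\dot\nu=\langle\Gamma(X_s)\rangle_s\ge0$, so $\nu\le1$. By (4) and admissibility,

$$g(0)\cdot\Sigma_0g(0)+2D\int_0^tg\cdot\Theta g\,ds\le1.\tag{10}$$

Commuting $\nabla$ with $\mathcal L$ gives the exact equation

$$\dot g=-A^{\mathsf T}g-(\xi,0),\qquad\xi=\tfrac i\hbar\big\langle[\nabla V(q)-V''(q(s))\,q,\;X_s]\big\rangle_s.\tag{11}$$

All the nonlinearity is contained in $\xi$. We claim that

$$\int_0^t|\xi|\,ds\le C\eta/\sqrt D.\tag{12}$$

We use $|\langle[B,X_s]\rangle|\le2\langle B^2\rangle^{1/2}\langle X_s^2\rangle^{1/2}$ for Hermitian $B$, and set $\tau=\ell\varepsilon^{-1/6}$.

For $s\le\tau$, subtract from the function in (11) its value at $q(s)$. What remains is at most $C|q-q(s)|$. Hence $|\xi|\le C(\delta+\sqrt D)/\hbar$ by (9). Since $\tau/\hbar=\varepsilon^{-1/6}/\sqrt D$, this interval contributes at most $C\eta/\sqrt D$.

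For $s\ge\tau$, apply Lemma 1 on $[s-\tau,s]$ to write $\rho_s=\mathbb E\rho^y$. The pieces have position width $\delta_1=\tau\omega(\tau)$, and

$$\delta_1^2\le3(\ell^2/\tau+D\tau+\tau^4)\le9\,\ell\,\varepsilon^{1/6}.$$

In each piece expand $\nabla V$ to first order about $y_q$. The remainder is $O(|q-y_q|^2)$, so the fourth-moment bound of Lemma 1 gives

$$\xi=-\mathbb E\big[(V''(y_q)-V''(q(s)))\,\langle\nabla_pX_s\rangle_y\big]+O(\delta_1^2/\hbar).$$

The last term is $O(\varepsilon^{1/6}/\sqrt D)$. For the first term, apply (4) in each piece. This gives $\mathbb E|\langle\nabla_pX_s\rangle_y|^2\le\dot\nu/2D$. Also $\mathbb E|y_q-q(s)|^2\le C(\delta^2+D+\delta_1^2)\le C\eta^2$. The first term is therefore at most $C\eta(\dot\nu/D)^{1/2}$. Since $\int_0^t\dot\nu^{1/2}ds\le t^{1/2}$, this proves (12).

Now fix a unit vector $v$ and define

$$S=\Omega v\cdot\Sigma(t)^{-1}\Omega v,\qquad\zeta(s)=2D\,M(t,s)^{\mathsf T}\Sigma(t)^{-1}\Omega v.\tag{13}$$

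By (6) and (7), $S\le C/D$ and $|\zeta|\le C$. Moreover

$$\zeta(0)\cdot\Sigma_0\zeta(0)+2D\int_0^t\zeta\cdot\Theta\zeta\,ds=4D^2S.\tag{14}$$

The vector $h(s)=\Sigma(s)\zeta(s)/2D$ solves $\dot h=Ah+\Theta\zeta$ with $h(t)=\Omega v$. Hence $|h|\le C$. By (11), $\frac d{ds}(h\cdot g)=\zeta\cdot\Theta g-h_q\cdot\xi$, so

$$\Omega v\cdot g(t)=\frac1{2D}\Big[\zeta(0)\cdot\Sigma_0g(0)+2D\int_0^t\zeta\cdot\Theta g\,ds\Big]-\int_0^th_q\cdot\xi\,ds .$$

The Cauchy–Schwarz inequality with (10), (12) and (14) gives $|\Omega v\cdot g(t)|\le S^{1/2}+C\eta/\sqrt D$. Squaring and using (5) proves the lemma. ∎

The third step removes all assumptions on the state. Put $R_T(z)=\Omega^{\mathsf T}G_T(z)^{-1}\Omega$.

**Theorem 1.** *For every initial state, every $T>0$ and every $t\ge T$,*

$$Q(\rho_t)\le\frac{\hbar^2}{8D}\Big[\int R_T(z)\,d\mu_t(z)+C\varepsilon^{1/6}\Big].\tag{15}$$

*The constant $C$ depends on $T$ but not on $t$. In particular $Q(\rho_t)\le C\hbar^2/D$.*

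*Proof.* The left side is lower semicontinuous in $\rho_{t-T}$ and the right side is continuous. We may therefore take $\rho_{t-T}$ regular.

Apply Lemma 1 from time $t-T$ with $\tau=\varepsilon^{1/3}$, for which $\omega\le3\varepsilon^{1/3}$. The radii $\delta_y^2=\langle|z-y|^2\rangle_y$ satisfy $\mathbb E\delta_y^2\le C\varepsilon^{2/3}$.

Evolve each piece for the remaining time $T-\tau$. Apply Lemma 2 with $\Sigma_0=0$ along the trajectory from $y$. Since $\mathbb E(\eta+\eta^2)\le C\varepsilon^{1/6}$, convexity gives

$$Q(\rho_t)\le\frac{\ell^2}8\Big[\mathbb E\,R_{T-\tau}(\Phi_{T-\tau}y)+C\varepsilon^{1/6}\Big].$$

By (9), the final Husimi measure of each piece has mean square distance at most $C(\delta_y^2+D+\hbar)$ from $\Phi_{T-\tau}y$. These measures average to $\mu_t$. Because $R_T(z)$ is Lipschitz in $z$ and $T$, the expectation equals $\int R_T\,d\mu_t+O(\varepsilon^{1/3})$. ∎

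For wave packets there is a matching lower bound.

**Theorem 2.** *Let $\rho_0$ be a pure Gaussian state centred at $z(0)$, with covariance $\Sigma_0$ and $\mathrm{tr}\,\Sigma_0\le2N\varepsilon$. Then for $t>0$*

$$Q(\rho_t)=\frac{\hbar^2}4\,\Omega^{\mathsf T}\Sigma(t)^{-1}\Omega+O\Big(\frac{\hbar^2}D\,\varepsilon^{1/6}\Big).\tag{16}$$

*For every $z$, $v$ and $T$, some such packet has $z(T)=z$ and attains (15) in the direction $v$ at $t=T$, up to the error term.*

*Proof.* Lemma 2 gives the upper bound.

For the lower bound take $S$ and $\zeta$ from (13), and define

$$x_s(z)=\zeta(0)\cdot(\Phi_{-s}z-z(0)),\qquad X_s=\mathrm{Op}(x_s).$$

All derivatives of $x_s$ of order at least one are bounded. Furthermore,

$$\partial_sx_s+b\cdot\nabla x_s=0,\qquad x_s(z(s))=0,\qquad\nabla x_s(z(s))=\zeta(s).$$

By (8), $(\partial_s+\mathcal L)X_s=O(D)$ in norm.

Suppose a symbol $f$ has bounded derivatives of all positive orders and vanishes at $z(s)$. Write $f=f_1\cdot(z-z(s))$, where $f_1$ is bounded with all its derivatives. Then $\mathrm{Op}f=\mathrm{Op}(f_1)\cdot(z-z(s))+O(\hbar)$, and (9) gives $\langle(\mathrm{Op}f)^2\rangle_s\le C\varepsilon$.

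Apply this to $x_s$ and to the components of $\nabla x_s-\zeta(s)$. Each $[X_s,L]$ is a combination of the components of $\nabla X_s$ with coefficients $O(\sqrt D)$. Hence

$$\frac d{ds}\langle X_s^2\rangle_s=\langle\Gamma(X_s)\rangle_s+O(D\varepsilon^{1/2})=2D\,\zeta\cdot\Theta\zeta+O(D\varepsilon^{1/2}).$$

With (14) we obtain

$$\langle X_t^2\rangle_t=4D^2S+O(D\varepsilon^{1/2}),\qquad\langle i[v\cdot z,X_t]\rangle_t=2\hbar DS+O(\hbar\varepsilon^{1/2}).$$

The choice $X=(\hbar/4D)X_t$ in (5) gives $v\cdot Qv\ge\hbar^2S/4-C\ell^2\varepsilon^{1/2}$. This proves (16).

For attainment, let the $N$ orthonormal columns of $Y$ span a Lagrangian plane. Take the minimum uncertainty packet with

$$\Sigma_0=\ell D\,YY^{\mathsf T}+\tfrac14\ell\,\Omega YY^{\mathsf T}\Omega^{\mathsf T}.\tag{17}$$

Put $Y_t=M(t,0)^{-\mathsf T}Y$ and

$$W_t=Y_t^{\mathsf T}G_tY_t=\int_0^tY_s^{\mathsf T}\Theta Y_s\,ds .$$

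Then $Y_t^{\mathsf T}\Sigma(t)Y_t=D(\ell+2W_t)$. The inequality $\Sigma^{-1}\ge Y_t(Y_t^{\mathsf T}\Sigma Y_t)^{-1}Y_t^{\mathsf T}$ turns (16) into

$$Q(\rho_t)\ge\frac{\ell^2}8\Big[\Omega^{\mathsf T}Y_tW_t^{-1}Y_t^{\mathsf T}\Omega-C\varepsilon^{1/6}\Big].\tag{18}$$

Every vector lies in some Lagrangian plane. Choose one containing $M(T,0)^{\mathsf T}G_T^{-1}\Omega v$. At $t=T$ the main term in the bracket then takes the value $v\cdot R_T(z)v$ in the direction $v$. By (9), this differs from $\int v\cdot R_Tv\,d\mu_T$ by $O(\varepsilon^{1/2})$. ∎

The main term $Q_0$ of (16) satisfies

$$\dot Q_0=\tilde AQ_0+Q_0\tilde A^{\mathsf T}-\frac{8D}{\hbar^2}\,Q_0\,\Omega^{\mathsf T}\Theta\Omega\,Q_0,\qquad\tilde A=A+\gamma_1+\gamma_2.\tag{19}$$

The curvature amplifies the noise linearly, and the bath saturates it quadratically. The proof does not require the state to remain close to a Gaussian.

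### C. The limit in terms of Lyapunov exponents

Define the squared coherence length

$$\Delta^2(\rho)=\sum_j\big(Q_{q_jq_j}+\theta\,Q_{p_jp_j}\big)=\mathrm{tr}(\Theta\,\Omega Q\Omega^{\mathsf T}).$$

Let $\Lambda(z)$ be the sum of the positive Lyapunov exponents of the undamped flow. By Oseledets' theorem$^{(17)}$, almost every point of any invariant probability measure is Lyapunov regular. At such a point there is a basis in which $M_s^{\mathsf T}M_s$, with $M_s=M(s,0)$, agrees with $\mathrm{diag}(e^{2\lambda_is})$ as a quadratic form up to factors $e^{o(s)}$.

**Theorem 3.** *Let $\varepsilon,\gamma_1,\gamma_2\to0$, and let $\theta$ converge.*

*(a) Take any initial states and any time intervals $J\subset[1,\infty)$ with $|J|\to\infty$. Suppose that $|J|^{-1}\int_J\mu_t\,dt$ converges weakly to a probability measure $\mu$. Then $\mu$ is invariant under the undamped flow, and*

$$\limsup\ \frac{4D}{\hbar^2}\,\frac1{|J|}\int_J\Delta^2(\rho_t)\,dt\le\int\Lambda\,d\mu.\tag{20}$$

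*(b) At each Lyapunov regular point $z$ there are minimum uncertainty packets centred at $z$ for which*

$$\lim_{\tau\to\infty}\lim_{\varepsilon\to0}\ \frac{4D}{\hbar^2}\,\frac1\tau\int_1^\tau\Delta^2(\rho_t)\,dt=\Lambda(z).\tag{21}$$

*The inner limit may be read as either an upper or a lower limit. If $D/\hbar$ is bounded below, ordinary coherent states suffice.*

*Proof.* The matrices $G_T$ converge locally uniformly to those of the undamped flow and obey (7). We may therefore compute with the undamped flow.

Put $k_T=\frac12\mathrm{tr}(\Theta G_T^{-1})$. Along a trajectory $\dot G=AG+GA^{\mathsf T}+\Theta$ and $\mathrm{tr}A=0$. Hence

$$\int_1^\tau k_t(\Phi_tz)\,dt=\tfrac12\log\det G_\tau(\Phi_\tau z)-\tfrac12\log\det G_1(\Phi_1z).\tag{22}$$

Apply (7) on unit subintervals. It shows that replacing $\Theta$ by the identity in (6) changes $G_\tau$ by at most a constant factor, uniformly in $\tau\ge1$. Since $\det M_\tau=1$,

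$$\log\det G_\tau(\Phi_\tau z)=\log\det\int_0^\tau(M_s^{\mathsf T}M_s)^{-1}ds+O(1).$$

At a regular point the right side is $2\tau\sum_i\max(-\lambda_i,0)+o(\tau)$. The exponents sum to zero, so (22) divided by $\tau$ tends to $\Lambda(z)$.

(a) For $\varphi\in C_c^\infty$, average $d\langle\mathrm{Op}\,\varphi\rangle/dt$ over $J$ and use (8). This gives $\int b\cdot\nabla\varphi\,d\mu=0$ for the undamped field, so $\mu$ is invariant.

For each fixed $T$, Theorem 1 bounds the left side of (20) by $\int k_T\,d\mu$. Times in $[1,T]$ contribute nothing in the limit, by Theorem 1 with $T=1$.

The numbers $\int k_T\,d\mu$ decrease with $T$. To find their limit, divide (22) by $\tau$ and integrate against $\mu$. We have $|\log\det G_\tau|\le C\tau$, so dominated convergence identifies the limit as $\int\Lambda\,d\mu$.

(b) The upper bound follows from (16), the inequality $\Sigma(t)\ge2DG_t$, and (22).

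For the lower bound, add to the unstable Oseledets space a Lagrangian subspace of the neutral space. Invariance of the symplectic form shows that the sum is a Lagrangian plane. Its $N$-dimensional volume grows at rate $\Lambda(z)$. Let $Y$ span its image under $\Omega$, and use the packet (17). Since $M_s^{-\mathsf T}\Omega=\Omega M_s$,

$$\det W_\tau\ge c\det(Y_\tau^{\mathsf T}Y_\tau)=e^{2\Lambda(z)\tau+o(\tau)} .$$

Now $\mathrm{tr}(\Theta Y_tW_t^{-1}Y_t^{\mathsf T})=\frac d{dt}\log\det W_t$. Integrating (18) gives the lower bound.

For a coherent state, $\tilde G_t=\Sigma(t)/2D$ obeys the same differential equation as $G_t$, so (22) holds for $\tilde G$. We have $\tilde G_\tau\ge G_\tau$, and $\tilde G_1$ is bounded when $\hbar/D$ is bounded. The lower bound then follows from (16). ∎

## III. APPLICATION TO THE DAMPED HÉNON–HEILES SYSTEM

### A. The curvature of the potential

Take $N=2$ and

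$$V=\tfrac12(q_1^2+q_2^2)+q_1^2q_2-\tfrac13q_2^3\qquad\text{for }r=|q|\le2 .$$

The cubic term is unbounded below, so we cut it off smoothly outside this disc. The limits found below do not depend on the cutoff.

We use the quantum optical master equation and write $\bar\gamma=\gamma(2\bar n+1)$. Then $\hbar^2/4D=\hbar/\bar\gamma$ and $\Delta^2=\mathrm{tr}\,Q$. The limit considered is

$$\hbar\to0,\qquad\gamma\to0,\qquad\hbar\ll\bar\gamma\ll1/\hbar .$$

For $0<E\le1/6$, let $\mathcal W_E$ be the part of $\{H\le E\}$ lying over the closed triangle spanned by the three saddles. It is compact and invariant under the undamped flow. The triangle lies in the unit disc, and $V\ge r^2/2-r^3/3$. Hence $r\le r_E$ on $\mathcal W_E$, where

$$\tfrac12r_E^2-\tfrac13r_E^3=E,\qquad0<r_E\le1 .$$

The matrix

$$V''-I=2\begin{pmatrix}q_2&q_1\\q_1&-q_2\end{pmatrix}$$

has eigenvalues $\pm2r$. The symmetric part of the undamped $A$ therefore has norm $r$. On $\mathcal W_E$ this gives $M(T,s)M(T,s)^{\mathsf T}\ge e^{-2r_E(T-s)}$, and so

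$$R_T\le\frac{2r_E}{1-e^{-2r_ET}}.\tag{23}$$

### B. Confinement to the well

Say that a family of states is *concentrated* on $\mathcal W_E$ if the Husimi mass outside each neighbourhood of $\mathcal W_E$ tends to zero. This allows arbitrary superpositions across the well. By (8), applied to test functions transported by the flow, concentration persists over any fixed time.

For $E<1/6$ it persists much longer. Choose $E<E'<E''<1/6$. Let $f$ be a smooth nondecreasing function of $H$ in the well, equal to $0$ below $E'$ and to $1$ above $E''$. Extend it by $1$ elsewhere.

In the well $q\cdot\nabla V\ge r^2(1-r)\ge0$. Hence $b\cdot\nabla H=-\frac\gamma2(q\cdot\nabla V+|p|^2)\le0$. It follows that $b\cdot\nabla f$ is nonpositive and is $O(\gamma)$ with all its derivatives. By (8) and (3),

$$\frac d{dt}\langle\mathrm{Op}f\rangle\le C(D+\hbar\gamma)\le CD .$$

Concentration therefore persists up to any time $t_*$ with $Dt_*\to0$. This far exceeds the damping time $1/\gamma$ when $\hbar(2\bar n+1)\ll1$.

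### C. Results: the critical limit and the growth of fluctuations

Define $\Lambda_E=\sup_\mu\int\Lambda\,d\mu$, the supremum being over invariant probability measures on $\mathcal W_E$.

**(i) The critical limit.** Let $E<1/6$, and let the initial states be concentrated on $\mathcal W_E$. For all intervals $J\subset[1,t_*]$ with $|J|\to\infty$, Theorem 3(a), applied along subsequences, gives

$$\frac1{|J|}\int_J\mathrm{tr}\,Q(\rho_t)\,dt\le\frac{\hbar}{\gamma(2\bar n+1)}\big[\Lambda_E+o(1)\big].\tag{24}$$

The constant cannot be lowered. Indeed, apply Theorem 3(b) at regular points with $\Lambda(z)$ close to $\Lambda_E$, and let $\tau$ grow slowly.

The system has hyperbolic periodic orbits at arbitrarily small positive energies$^{(18)}$, so $\Lambda_E>0$ for every $E>0$. The coherent uncertainty product $(Q_{q_1q_1}Q_{p_1p_1})^{1/2}$ is at most half of $\mathrm{tr}\,Q$. Thus (24) replaces the critical limit, Eq. (61), of Ref. 1.

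**(ii) An explicit bound at each instant.** Under the same assumptions, Theorem 1 and (23) give, for unit $v$ and $T\le t\le t_*$,

$$v\cdot Q(\rho_t)v\le\frac{\hbar}{\gamma(2\bar n+1)}\Big[\frac{r_E}{1-e^{-2r_ET}}+o(1)\Big].\tag{25}$$

At $E=1/8$, one of the two energies studied in Ref. 1, $r_E<0.674$.

**(iii) The exact value at the escape energy.** At the other energy, $E=1/6$, we have $r_E=1$, and (25) holds at each fixed time $t=T$.

At the saddle $q=(0,1)$ the Hessian is $\mathrm{diag}(3,-1)$. The $(q_2,p_2)$ block of $A$ is symmetric with eigenvalues $\pm1$. The corresponding eigenvalues of $G_T$ are $(e^{2T}-1)/2$ and $(1-e^{-2T})/2$. So (23) is an equality in the unstable direction, and Theorem 2 supplies packets that attain it.

Hence, over all families of states concentrated on $\mathcal W_{1/6}$ and all unit vectors $v$, the largest asymptotic value of $v\cdot Q(\rho_T)v$ is exactly

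$$\frac{\hbar}{\gamma(2\bar n+1)}\cdot\frac1{1-e^{-2T}}.\tag{26}$$

As $T\to\infty$ this decreases to $\hbar/[\gamma(2\bar n+1)]$.

**(iv) The full variance has no such limit.** Ref. 1 formulates its limit for the ordinary variance. Taking $X$ linear in (5) gives $Q\ge\frac{\hbar^2}4\Omega^{\mathsf T}\mathrm{Cov}^{-1}\Omega$. With Theorem 2 this yields $\mathrm{Cov}(\rho_t)\ge2D(G_t-o(1))$.

For a coherent state at the saddle, the variance in the unstable direction is therefore at least

$$\tfrac14\hbar\bar\gamma\,(e^{2t}-1)(1-o(1)).$$

At fixed $\bar\gamma$ it has no bound of order $\hbar$ that is uniform in time. Only its coherent part saturates at that order.

## IV. COMPARISON WITH AN EXACT SOLUTION OF THE MASTER EQUATION

When $U=0$, the term $\xi$ in (11) vanishes and the symbols $x_s$ are linear. Eqs. (16) and (19) are then exact for all $\hbar$ and $D$.

Take $V=-\lambda^2q^2/2$ with pure position decoherence, and put $\kappa=8D/\hbar^2$. Eq. (19) becomes

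$$\dot Q_{qq}=2Q_{qp}-\kappa Q_{qq}^2,\qquad\dot Q_{qp}=Q_{pp}+\lambda^2Q_{qq}-\kappa Q_{qq}Q_{qp},\qquad\dot Q_{pp}=2\lambda^2Q_{qp}-\kappa Q_{qp}^2 .$$

Its nonzero positive semidefinite stationary solution is $(Q_{qq},Q_{qp},Q_{pp})=(2/\kappa)(\lambda,\lambda^2,\lambda^3)$. Thus $\Delta^2=\hbar^2\lambda/4D$, in agreement with (21). The estimate of Ref. 3 is $\sqrt2\,\Delta$, the factor reflecting a different convention for the width. Theorem 3 extends this law to nonlinear systems, with $\lambda$ replaced by the sum of the positive exponents.

## V. DISCUSSION OF THE ASSUMPTIONS, SUMMARY AND CONCLUSIONS

The following restrictions should be kept in mind.

(i) The Markovian equation (2) is taken as given, and the anharmonic part of the potential is bounded. No ergodicity, hyperbolicity or decay of correlations is assumed.

(ii) The upper bounds (15) and (20) hold at arbitrarily late times. The equalities (16) and (21) take the semiclassical limit first. We do not claim that a given packet stays at the limit forever. If damping contracts the distribution onto the origin, (20) shows that the mean noise falls to $o(\hbar^2/D)$.

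(iii) The error exponent $1/6$ is not optimized. For $E<1/6$ the sharp constant $\Lambda_E$ is characterized classically but is not evaluated in closed form.

The conclusions are as follows.

(i) Throughout $\hbar^2\ll D\ll1$, the bath limits the coherent spread of every state to $O(\hbar/\sqrt D)$ after any fixed positive time. This does not require quantum–classical correspondence.

(ii) The sharp bound is determined by the curvature of the potential along classical trajectories. The quantum noise of a packet follows the Riccati equation (19).

(iii) For weak damping, the sharp limit on the time-averaged squared coherence length is $\hbar^2\Lambda/4D$. It vanishes to this order on regular motion.

(iv) For the Hénon–Heiles system the critical limit is given by (24) below the escape energy, and explicitly by (26) at that energy.

## APPENDIX: LOCALIZATION BY THE BATH

We prove Lemma 1 by recording the position information carried off by the bath.

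Attach $2N$ pointers with coordinates $y_a$ and momenta $\pi_a=-i\partial/\partial y_a$. Prepare them in a centred Gaussian state of width $\tau^2$. For real functions $w_{aj}(s)$, chosen below, put $P_j=\sum_aw_{aj}\pi_a$. Replace $L_j$ by $L_j-iP_j$, and add $\hbar\alpha\sum_jP_jq_j$ to the Hamiltonian.

The enlarged equation again has linear jump operators and a Hamiltonian that is quadratic apart from $U$. It therefore preserves positivity and regularity. On an operator-valued function $Z(y)$ its generator is

$$\mathcal GZ=\mathcal LZ+\sum_j\Big(L_j^\dagger\,\partial_jZ+(\partial_jZ)L_j+\tfrac12\partial_j^2Z\Big),\qquad\partial_j=\sum_aw_{aj}\frac\partial{\partial y_a}.\tag{A1}$$

In particular $\mathcal GZ=\mathcal LZ$ when $Z$ does not depend on $y$, so the reduced state of the system is unchanged. Also $\mathcal Gy_a=2\alpha\sum_jw_{aj}q_j$. Measuring the pointers at time $\tau$ produces a decomposition $\rho_\tau=\mathbb E\rho^y$ into regular states.

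Fix a coordinate $z_a$. Put $\chi=\tau$ if it is a position, and $\chi=1$ if it is a momentum. We construct a path $h=(h_q,h_p)$ with $h(0)=0$ and $h(\tau)\cdot z=z_a$.

Set $h_q=\gamma_2h_p-\dot h_p$. Let $h_p$ be the cubic polynomial with $h_p(0)=\dot h_p(0)=0$ and the following final data, where $\mathbf e_j$ is the $j$th unit vector:

$$\big(h_p(\tau),\dot h_p(\tau)\big)=\begin{cases}(0,\,-\mathbf e_j),&z_a=q_j,\\(\mathbf e_j,\,\gamma_2\mathbf e_j),&z_a=p_j.\end{cases}$$

Define the row $w_a$ by $2\alpha w_a=\dot h_q-\gamma_1h_q-Kh_p$. Since $\alpha=\sqrt2/\ell$,

$$|h_p|\le C\chi,\qquad|h_q|\le C\chi/\tau,\qquad|w_a|\le C\ell\chi/\tau^2.\tag{A2}$$

Consider the error operator $e=h\cdot z-y_a$. By construction all linear terms cancel in its equation of motion:

$$(\partial_s+\mathcal G)e=F,\qquad F=-h_p\cdot\nabla U(q).$$

We have $\|F\|\le C\chi$, and

$$k=\|[e,F]\|\le C\hbar\chi^2\le C(D+\ell^2)\chi^2 .$$

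The commutators of $e$ with the jump operators are numbers. Let $\sigma^2$ be the sum of their squared moduli. By (A2),

$$\sigma^2\le C(D|h|^2+|w_a|^2)\le C\chi^2\big(D\tau^{-2}+\ell^2\tau^{-4}\big).$$

The Leibniz rule for a Lindblad generator gives

$$(\partial_s+\mathcal G)e^4=\sum_{n=0}^3e^nFe^{3-n}+6\sigma^2e^2 .$$

Put $m=\langle e^4\rangle^{1/4}$. The Cauchy–Schwarz inequality gives

$$|\langle eFe^2\rangle|\le\|F\|m^3,\qquad|\langle Fe^3\rangle|\le(\|F\|m+k)m^2 .$$

The other two terms in the sum are the complex conjugates of these. Therefore

$$\frac{d\,m^2}{ds}\le2\|F\|m+k+3\sigma^2 .$$

Since $m(0)\le C\tau^2$, integration yields

$$m(\tau)\le\Big(m(0)^2+\int_0^\tau(k+3\sigma^2)\,ds\Big)^{1/2}+\int_0^\tau\|F\|\,ds\le C\chi\,\omega(\tau).$$

Finally $e(\tau)=z_a-y_a$, so $m(\tau)^4=\mathbb E\langle(z_a-y_a)^4\rangle_y$. The rows $w_a$ are chosen independently, so one decomposition serves for all coordinates. ∎

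## REFERENCES

1. B. C. Bag and D. S. Ray, *A semiclassical theory of dissipative Henon-Heiles system*, J. Stat. Phys. **96**, 271 (1999).
2. M. Hénon and C. Heiles, Astron. J. **69**, 73 (1964).
3. W. H. Zurek and J. P. Paz, Phys. Rev. Lett. **72**, 2508 (1994); W. H. Zurek, arXiv:quant-ph/9802054, Eq. (5.3).
4. A. K. Pattanayak, arXiv:chao-dyn/9911017.
5. F. Hernández, D. Ranard and C. J. Riedel, arXiv:2306.13717 and arXiv:2307.05326.
6. J. Galkowski and M. Zworski, arXiv:2403.09345; Z. Li, arXiv:2408.16953; H. F. Smith, arXiv:2601.04489.
7. F. Hernández, D. Ranard and C. J. Riedel, arXiv:2512.17623.
8. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994); for the variational form, K. Macieszczak, arXiv:1312.1356.
9. G. Tóth and D. Petz, Phys. Rev. A **87**, 032324 (2013); S. Yu, arXiv:1302.5311.
10. F. Fröwis, arXiv:1610.03265; B. Yadin et al., arXiv:1804.10190.
11. See, for example, P. T. Grochowski, arXiv:2606.13650, Sec. SIV.3.
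12. C. M. Caves and G. J. Milburn, Phys. Rev. A **36**, 5543 (1987); T. Bhattacharya, S. Habib and K. Jacobs, Phys. Rev. Lett. **85**, 4852 (2000).
13. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).
14. P. Bougerol, SIAM J. Control Optim. **31**, 942 (1993).
15. H. Dekker and M. C. Valsakumar, Phys. Lett. A **104**, 67 (1984).
16. M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012), Chap. 4.
17. V. I. Oseledets, Trans. Moscow Math. Soc. **19**, 197 (1968).
18. R. C. Churchill, M. Kummer and D. L. Rod, J. Differential Equations **49**, 359 (1983).
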